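\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MV}{\mathsf{V}}
\newcommand{\mass}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The Shi--Tam conjecture on hyperbolic quasi-local mass]
{Mixed volumes and the Shi--Tam conjecture on hyperbolic quasi-local mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

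\begin{document}

\begin{abstract}
We disprove the conjecture of Shi and Tam [Classical Quantum Gravity 24 (2007), pp.~2357--2366] that the quasi-local mass vector with hyperbolic reference is never spacelike. In dimension three, it fails for every admissible boundary metric whose Gauss curvature is less than $5/4$ at one point, including all round spheres of area greater than $16\pi/5$. It also fails in all higher dimensions. In the opposite direction, we prove the conjectured statement whenever the reference hypersurface satisfies $\sigma_2\geq\sigma_1$, and we show that the constant $1$ in this condition is optimal. Xu observed that weighted curvature integrals in hyperbolic space become Euclidean mixed volumes under orthogonal projection. The reference term of the mass is such a mixed volume, and its first variation governs both the counterexamples and the positivity theorem.
\end{abstract}

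\maketitle

\section{Introduction}

Let $n\geq2$, and let $\Sigma$ be a smooth closed strictly convex hypersurface in $\R^{n+1}$ with mean curvature $H$. Suppose that $\Sigma$ is isometric to the boundary of a compact spin manifold $(M,g)$ with scalar curvature $R_g\geq0$ and boundary mean curvature $H_g>0$. A theorem of Shi and Tam \cite{ST02} states that
\begin{equation}\label{eq:BY}
\int_\Sigma (H-H_g)\,d\mu\geq0.
\end{equation}
For $n=2$, this is the positivity of the Brown--York mass.

To formulate the corresponding problem for a negative lower bound on $R_g$, we realize hyperbolic space as
\[
\Hy^{n+1}=\{X=(x,x_{n+2})\in\R^{n+1,1};\ \ip{X,X}=-1,\ x_{n+2}>0\}.
\]
From now on, $\Sigma=\partial\Omega$ is a smooth closed strictly convex hypersurface in $\Hy^{n+1}$, with outward unit normal $\nu$ and principal curvatures $0<\kappa_1\leq\dots\leq\kappa_n$. We write $\sigma_j$ for their $j$th elementary symmetric function, so that
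\[
H=\sigma_1=\sum_i\kappa_i,\qquad \sigma_2=\sum_{i<j}\kappa_i\kappa_j.
\]
A \emph{fill-in} of $\Sigma$ is a smooth compact connected spin manifold $(M^{n+1},g)$, together with an isometry from $\partial M$ to $\Sigma$, such that
\[
R_g\geq-n(n+1)\quad\text{in }M,\qquad H_g>0\quad\text{on }\partial M.
\]
Its \emph{mass vector} is
\begin{equation}\label{eq:mass}
\mass(g)=\int_\Sigma(H-H_g)\,X\,d\mu\in\R^{n+1,1}.
\end{equation}
When $n=2$, every orientable $M$ is spin.  Moreover, every metric on $\Sp^2$ with Gauss curvature $K>-1$ is induced by a strictly convex surface in $\Hy^3$, unique up to isometry \cite{Pog64}. The causal character of $\mass(g)$ is then an invariant of $(M,g)$.

Wang and Yau \cite{WY07} showed that \eqref{eq:mass} is future-directed and non-spacelike if $X$ is replaced by the solution of a certain backward parabolic equation. (We include the zero vector among the future-directed non-spacelike vectors.) Shi and Tam \cite{ST07} then found an explicit weight for $n=2$, and Kwong \cite{Kwo13} extended their result to all $n$.

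\begin{thm}[\cite{ST07,Kwo13}]\label{thm:ST}
Assume that $(0,1)\in\operatorname{int}\Omega$. There is a constant $\alpha>1$, depending on $\Sigma$, such that the vector
\begin{equation}\label{eq:alpha}
\int_\Sigma(H-H_g)\,(x,\alpha x_{n+2})\,d\mu
\end{equation}
is future-directed and non-spacelike for every fill-in of $\Sigma$.
\end{thm}

The factor $\alpha$ destroys Lorentz covariance. Shi and Tam expected that it can be replaced by $1$; see also \cite{HMR15,KT13}.

\begin{conj}[\cite{ST07}]\label{conj:ST}
For every fill-in of $\Sigma$, the vector $\mass(g)$ is future-directed and non-spacelike.
\end{conj}

The original setting is $n=2$. To our knowledge, the question has not been decided in any dimension. We answer it in Theorem \ref{thm:fail}, and we give a curvature condition under which the statement is true in Theorem \ref{thm:hold}.

\subsection{Fill-ins with spacelike mass vector}

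\begin{thm}\label{thm:fail}
Let $n\geq2$. Assume that, at some point of $\Sigma$,
\begin{equation}\label{eq:bad}
\sigma_2<\tfrac34H\qquad\text{or}\qquad\kappa_1+\dots+\kappa_{n-1}<1.
\end{equation}
Then $\Sigma$ has a fill-in whose mass vector is spacelike. The fill-in is diffeomorphic to a ball and has strictly convex boundary.
\end{thm}

Recall that $\Sigma$ is \emph{horo-convex} if $\kappa_1\geq1$ everywhere. In dimension three, Theorem \ref{thm:fail} applies to all boundary metrics of large area.

\begin{cor}\label{cor:three}
Let $n=2$. Conjecture \ref{conj:ST} fails for $\Sigma$ in each of the following cases:
\begin{enumerate}[(i)]
\item the Gauss curvature of $\Sigma$ is less than $5/4$ at some point;
\item the area of $\Sigma$ exceeds $16\pi/5$;
\item $\Sigma$ is a geodesic sphere of radius greater than $\frac12\log5$;
\item $\Sigma$ is not horo-convex.
\end{enumerate}
\end{cor}

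\subsection{Positivity under a curvature condition}

Given a point $\Or\in\Hy^{n+1}$, which we call an observer, set
\begin{equation}\label{eq:Vu}
V=-\ip{X,\Or}=\cosh\operatorname{dist}(X,\Or),\qquad u=-\ip{\nu,\Or}=\partial_\nu V.
\end{equation}
The energy measured by $\Or$ is
\[
m_\Or(g)=-\ip{\mass(g),\Or}=\int_\Sigma V(H-H_g)\,d\mu.
\]
Conjecture \ref{conj:ST} asserts that $m_\Or(g)\geq0$ for all $\Or$. The last component of \eqref{eq:alpha} gives
\begin{equation}\label{eq:inside}
m_\Or(g)\geq0\qquad\text{if }\Or\in\operatorname{int}\Omega.
\end{equation}
Our second result allows observers at any distance from $\Omega$.

\begin{thm}\label{thm:hold}
Let $n\geq2$ and $\Or\in\Hy^{n+1}$. If
\begin{equation}\label{eq:E}
E:=V\sigma_2+uH\geq0\qquad\text{on }\Sigma,
\end{equation}
then $m_\Or(g)\geq0$ for every fill-in of $\Sigma$. In particular, Conjecture \ref{conj:ST} holds for every $\Sigma$ on which $\sigma_2\geq H$.
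\end{thm}

\begin{prop}\label{prop:sharp}
Let $n\geq2$.
\begin{enumerate}[(i)]
\item For each $c<1$, Conjecture \ref{conj:ST} fails for some $\Sigma$ on which $\sigma_2\geq cH$.
\item Theorem \ref{thm:ST} does not hold with any constant $\alpha$ independent of $\Sigma$.
\end{enumerate}
\end{prop}

\begin{rem}$\ $
\begin{enumerate}[(i)]
\item A horo-convex hypersurface satisfies $2\sigma_2=\sum_i\kappa_i(H-\kappa_i)\geq(n-1)H$. Hence Conjecture \ref{conj:ST} holds for all horo-convex $\Sigma$ when $n\geq3$, in contrast with the case $n=2$.
\item For $n=2$, Theorem \ref{thm:hold} covers geodesic spheres of radius at most $\frac12\log3$. We do not decide the radii in $(\frac12\log3,\frac12\log5]$.
\end{enumerate}
\end{rem}

\subsection{Outline of the proof}

Xu \cite{Xu26} recently studied the orthogonal projection $\pi:\R^{n+1,1}\to\Or^\perp$. For a convex and static convex domain, $\pi(X)$ and $\pi(\nu)$ parametrize the boundaries of two Euclidean convex bodies. Xu showed that the parallel sets of the domain project to Minkowski combinations of these bodies, and that its weighted curvature integrals are their mixed volumes. The identity in Step 1 below is a case of the latter result. Our proof proceeds as follows.

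\begin{enumerate}[1.]
\item The reference term $\int_\Sigma VH\,d\mu$ of $m_\Or$ is a multiple of the mixed volume of $n-1$ copies of $\pi(X)$ and two copies of $\pi(\nu)$. With signed mixed volumes, this needs no convexity. Multilinearity shows that its first variation has density $2E$.

\item We make a dent in $\Sigma$ of width $\eps$ and depth of order $\eps^2$. This changes the curvature by a definite amount, but changes the induced metric only by $O(\eps^2)$. A $C^1$-small perturbation of the hyperbolic metric on the dented domain restores the boundary metric and keeps the scalar curvature bound.

\item Step 1 yields the leading term of the mass of this fill-in. If the dent nearly flattens a small cap, then $\mass(g)$ is nearly parallel to $\frac{4\sigma_2}{3H}X+\nu$. A shallow ripple produces $(H-\kappa_n)X+\nu$ instead. Under \eqref{eq:bad}, one of these vectors is spacelike.

\item For Theorem \ref{thm:hold}, we enlarge $\Omega$ until it contains $\Or$, by taking Minkowski combinations of two Euclidean convex bodies. Here we use the central projection, since it preserves the convexity of every convex domain. The second body is chosen so that $E\geq0$ persists. The energy then does not increase along a quasi-spherical extension of the fill-in, and \eqref{eq:inside} applies at the last leaf.
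\end{enumerate}

\subsection{Related results and main contributions}

Kwong and Tam \cite{KT13} studied the limit of \eqref{eq:mass} on large spheres in asymptotically hyperbolic manifolds and recovered the total mass. Hijazi, Montiel and Raulot \cite{HMR15} proved the analog of Conjecture \ref{conj:ST} in which $H-H_g$ is replaced by the larger quantity $(H^2-H_g^2)/(2H_g)$. Theorem \ref{thm:fail} shows that the difference between these two integrands cannot be discarded.

Several of our tools are known. The mixed volume interpretation is due to Xu \cite{Xu26}. We use it through symmetry and multilinearity, and we do not need the Alexandrov--Fenchel inequality. The resulting variation formula can also be found by direct computation; cf.\ \cite{HL22}. Quasi-spherical metrics were introduced by Bartnik \cite{Bar93}, and the monotonicity argument comes from \cite{ST02,WY07,ST07}. It was carried out for non-parallel foliations in \cite{EMW12} and with static potentials in \cite{LM19}. A cubic term like the one in Proposition \ref{prop:dent} also drives the counterexamples of Chodosh, Eichmair and Koerber \cite{CEK23} to the Minkowski inequality near the sphere. Our contributions are the fill-ins of Section \ref{sec:dent}, with the expansion of their mass vector, and the foliation of Section \ref{sec:fol}.

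Section \ref{sec:prel} collects facts on scalar curvature, and Section \ref{sec:proj} treats the two projections. After the constructions in Sections \ref{sec:dent} and \ref{sec:fol}, the results stated above are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

\subsection{Hypersurfaces in hyperbolic space}

We denote the hyperbolic metric by $\bar g$, and the first and second fundamental forms of a hypersurface by $\gamma$ and $\II$. The function $V$ in \eqref{eq:Vu} satisfies
\begin{equation}\label{eq:static}
\bar\nabla^2V=V\bar g,\qquad\Delta_\gamma V=nV-uH.
\end{equation}
The Gauss equation reads $R_\gamma=2\sigma_2-n(n-1)$.

For a symmetric $n\times n$ matrix $B$, let $T(B)=(\tr B)\Id-B$. With $\ip{A,B}=\tr(AB)$, we have
\begin{equation}\label{eq:newton}
2\sigma_2(B)=\ip{T(B),B},\qquad\ip{T(A),B}=\ip{T(B),A}.
\end{equation}
On the positive cone of $\R^n$, the quotient $\sigma_2/\sigma_1$ is increasing in each variable. Indeed, its $i$th derivative is $(s_1^2-s_2)/\sigma_1^2>0$, where $s_1,s_2$ are the first two elementary symmetric functions of the other variables.

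\subsection{Scalar curvature and mean curvature}

Let $DR(k)$ and $DH(k)$ be the linearizations at $\bar g$, in the direction of a symmetric tensor $k$, of the scalar curvature and of the boundary mean curvature. The next identity is standard.

\begin{lem}\label{lem:lin}
For every smooth compact domain $\Omega\subset\Hy^{n+1}$ with boundary $\Sigma$,
\[
\int_\Omega V\,DR(k)\,d\mathrm{vol}+2\int_\Sigma V\,DH(k)\,d\mu
=-\int_\Sigma\ip{V\II-u\gamma,k^\top}\,d\mu,
\]
where $k^\top$ is the restriction of $k$ to $T\Sigma$.
\end{lem}

\begin{proof}
Put $\omega=k(\nu,\cdot)|_{T\Sigma}$. The usual formulas (see, e.g., \cite{MT09}) are
\[
DR(k)=\dv\dv k-\bar\Delta\tr k+n\tr k,\qquad
2DH(k)=(d\tr k-\dv k)(\nu)-\dv_\gamma\omega-\ip{\II,k^\top}.
\]
By \eqref{eq:static}, $\bar\nabla^2V-(\bar\Delta V)\bar g+nV\bar g=0$. Two integrations by parts therefore give
\[
\int_\Omega V\,DR(k)\,d\mathrm{vol}
=\int_\Sigma\bigl[V(\dv k-d\tr k)(\nu)-\omega(\nabla^\gamma V)+u\tr_\gamma k^\top\bigr]d\mu.
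\]
Add $2\int_\Sigma V\,DH(k)\,d\mu$ and use $\int_\Sigma\dv_\gamma(V\omega)\,d\mu=0$.
\end{proof}

We also need the following theorem of Brendle, Marques and Neves.

\begin{thm}[{\cite[Thm.~5]{BMN11}}]\label{thm:BMN}
Let $g,\tilde g$ be smooth metrics on a compact manifold $M$ with $g=\tilde g$ and $H_g>H_{\tilde g}$ along $\partial M$. Given $\delta>0$ and a neighborhood $U$ of $\partial M$, there is a smooth metric $\hat g$ with $R_{\hat g}\geq\min\{R_g,R_{\tilde g}\}-\delta$ that equals $g$ outside $U$ and $\tilde g$ near $\partial M$.
\end{thm}

\begin{lem}\label{lem:glue}
Let $(M,g)$ be a fill-in of $\Sigma$, and let $\tilde g$ be a metric on $\Sigma\times[0,1]$ with $R_{\tilde g}\geq-n(n+1)$. Denote by $\tilde H_t$ the mean curvature of $\Sigma\times\{t\}$ in the direction of increasing $t$. Assume that $\tilde g$ induces $\gamma$ on $\Sigma\times\{0\}$ and that $\tilde H_0<H_g$. Then $M\cup(\Sigma\times[0,1])$ carries smooth metrics with $R\geq-n(n+1)$ whose boundary metric is that of $\tilde g$ and whose boundary mean curvature is arbitrarily close to $\tilde H_1$ in $C^0$.
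\end{lem}

\begin{proof}
On each of the two pieces, solve $\Delta\eta=-1$ with zero boundary values, so that $\eta\geq0$. Multiply the metric by $e^{2s\eta}$. For small $s>0$, the new scalar curvature is
\[
e^{-2s\eta}\bigl(R+2ns-n(n-1)s^2|\nabla\eta|^2\bigr)>-n(n+1).
\]
The boundary metrics are unchanged and the mean curvatures change by $O(s)$, so the strict inequality at the interface persists. Join the pieces using Fermi coordinates on both sides. Then the metric of the collar extends smoothly over $M$ and agrees with the metric of $M$ along $\partial M$. Its scalar curvature exceeds $-n(n+1)$ on the closure of a small neighborhood $U$ of $\partial M$. Now apply Theorem \ref{thm:BMN} with $\delta$ small.
\end{proof}

\section{Projections to Euclidean space}\label{sec:proj}

In this section we choose coordinates so that $\Or=(0,1)$.

\subsection{Orthogonal projection and mixed volumes}

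Let $\pi(x,x_{n+2})=x$. For smooth maps $Y_0,\dots,Y_n:\Sigma\to\R^{n+1}$, define
\[
\MV(Y_0,\dots,Y_n)=\frac1{(n+1)!}\sum_{\tau}\operatorname{sgn}(\tau)
\int_\Sigma Y_0^{\tau(0)}\,dY_1^{\tau(1)}\wedge\dots\wedge dY_n^{\tau(n)},
\]
where $\tau$ runs over the permutations of the $n+1$ components. This expression is multilinear, and it is symmetric by Stokes' theorem. If the $Y_i$ parametrize the boundaries of smooth strictly convex bodies with a common outward normal, it is the mixed volume of these bodies \cite{Sch14}. We write $Y[j]$ for $j$ copies of $Y$.

The first identity below is a case of Xu's formula \cite{Xu26}, written so that static convexity is not needed.

\begin{prop}\label{prop:mixed}
With a suitable orientation of $\Sigma$,
\begin{equation}\label{eq:mixed}
\int_\Sigma VH\,d\mu=n(n+1)\,\MV\bigl(\pi X[n-1],\pi\nu[2]\bigr).
\end{equation}
For any smooth family of closed hypersurfaces $\Sigma_t$ with normal speed $F$,
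\begin{equation}\label{eq:var}
\frac d{dt}\int_{\Sigma_t}VH\,d\mu=2\int_{\Sigma_t}FE\,d\mu.
\end{equation}
\end{prop}

\begin{proof}
Orient $\Sigma$ so that $\det(\nu,e_1,\dots,e_n,X)=1$ for positive orthonormal frames. Let $Z=aX+b\nu+Z^\top$, with $Z^\top$ tangent to $\Sigma$. The component of $\Or$ normal to $\Sigma$ is $VX-u\nu$. Hence
\[
\det(\pi Z,\pi e_1,\dots,\pi e_n)=\det(Z,e_1,\dots,e_n,\Or)=au+bV.
\]
In a principal frame, $dX(e_i)=e_i$ and $d\nu(e_i)=\kappa_ie_i$. It follows that
\begin{equation}\label{eq:Z}
(n+1)\binom nj\MV\bigl(\pi Z,\pi X[n-j],\pi\nu[j]\bigr)=\int_\Sigma(au+bV)\sigma_j\,d\mu.
\end{equation}
The choice $Z=\nu$, $j=1$ gives \eqref{eq:mixed}.

Modulo tangent vectors, $\partial_tX=F\nu$ and $\partial_t\nu=FX$. By symmetry and multilinearity, the derivative of the mixed volume in \eqref{eq:mixed} is
\[
(n-1)\MV\bigl(\pi\partial_tX,\pi X[n-2],\pi\nu[2]\bigr)
+2\MV\bigl(\pi\partial_t\nu,\pi X[n-1],\pi\nu\bigr).
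\]
By \eqref{eq:Z}, $n(n+1)$ times this sum equals $2\int FV\sigma_2\,d\mu+2\int FuH\,d\mu$.
\end{proof}

\subsection{Central projection}

The map $X\mapsto x/x_{n+2}$ identifies smooth strictly convex domains in $\Hy^{n+1}$ with smooth strictly convex bodies $C$ in the open unit ball. Let $h$ be the support function of $C$, and let $D$ be the connection of $\Sp^n$. The point of $\partial C$ with normal $\theta$ is $p=Dh+h\theta$. On $\theta^\perp$, consider the positive definite forms
\[
Q=D^2h+h\,\Id,\qquad G=\Id+\frac{Dh\otimes Dh}{1-h^2-|Dh|^2}.
\]

\begin{lem}\label{lem:klein}
Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $Q^{-1}$ with respect to $G$. At the corresponding point of $\Sigma$,
\[
\kappa_i=\Bigl(\frac{1-|p|^2}{1-h^2}\Bigr)^{1/2}\lambda_i,\qquad
E=\frac H{\sqrt{1-h^2}}\Bigl(\frac{\sigma_2}{\sigma_1}(\lambda)+h\Bigr).
\]
\end{lem}

\begin{proof}
We have $X=V(p,1)$ with $V=(1-|p|^2)^{-1/2}$, and $\nu=(1-h^2)^{-1/2}(\theta,h)$. Thus $u=h(1-h^2)^{-1/2}$. Since $dp=Q\,d\theta$,
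\[
\gamma=\ip{dX,dX}=V^2G(dp,dp),\qquad
\II=\ip{dX,d\nu}=V(1-h^2)^{-1/2}Q^{-1}(dp,dp).
\]
Both formulas follow.
\end{proof}

\section{Fill-ins obtained from a small dent}\label{sec:dent}

Fix $P\in\Sigma$ and normal coordinates $z\in\R^n$ on $\Sigma$ at $P$ in which $\II(P)$ is the matrix $A=\operatorname{diag}(\kappa_1,\dots,\kappa_n)$. In this section, $D$ denotes differentiation on $\R^n$.

\begin{prop}\label{prop:dent}
Let $\zeta\in C_c^\infty(\R^n)$ satisfy $A-D^2\zeta>0$, and put
\[
I(\zeta)=\int_{\R^n}|D\zeta|^2\,dz,\qquad
J(\zeta)=\int_{\R^n}T\bigl(A-\tfrac13D^2\zeta\bigr)(D\zeta,D\zeta)\,dz.
\]
For all small $\eps>0$ there is a fill-in $g_\eps$ of $\Sigma$, defined on a ball and with strictly convex boundary, such that
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}2\eps^{-n-2}\,\mass(g_\eps)=J(\zeta)X(P)+I(\zeta)\nu(P).
\end{equation}
\end{prop}

\begin{proof}
The constants in this proof are independent of $\eps$.

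\textbf{Step 1. The dent.}
Let $\xi(z)=\eps^2\zeta(z/\eps)$, extended by zero to $\Sigma$. Consider the hypersurfaces
\[
X_t=\cosh(t\xi)X+\sinh(t\xi)\nu,\qquad0\leq t\leq1.
\]
We pull their geometric quantities back to $\Sigma$, and we mark those at $t=1$ with a prime. They differ from the quantities of $\Sigma$ only on a disc of radius $O(\eps)$ about $P$. Set
\[
B=-D^2\zeta,\qquad S=\zeta A+\tfrac12D\zeta\otimes D\zeta.
\]
The induced metric is
\[
\gamma'=\cosh^2\!\xi\,\gamma+\sinh(2\xi)\,\II+\sinh^2\!\xi\,\II^2+d\xi\otimes d\xi.
\]
With $\zeta$, $B$ and $S$ evaluated at $z/\eps$, we therefore have on the disc, uniformly in $t$,
\begin{equation}\label{eq:exp}
\begin{gathered}
\gamma'-\gamma=2\eps^2S+O(\eps^3),\qquad
d\mu'=\bigl(1+\eps^2\tr S+O(\eps^3)\bigr)d\mu,\\
\II_t=A+tB+O(\eps),\qquad F_t=\eps^2\zeta+O(\eps^4),
\end{gathered}
\end{equation}
where $F_t$ is the normal speed. For any fixed observer,
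\begin{equation}\label{eq:expV}
V_t=V+t\eps^2\zeta u+O(\eps^4),\qquad u_t=u+O(\eps).
\end{equation}
Since $A+B>0$, the principal curvatures of $\Sigma'$ lie between two positive constants. Let $\Omega'$ be the domain bounded by $\Sigma'$.

\textbf{Step 2. Restoring the boundary metric.}
Let $s$ be the signed distance from $\Sigma$ and $\mathrm{pr}$ the nearest point projection onto $\Sigma$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and define on $\Omega'$
\[
k=\chi(s/\eps)\,\mathrm{pr}^*(\gamma-\gamma'),\qquad g_0=\bar g+k.
\]
As $s=O(\eps^2)$ on $\Sigma'$, the metric $g_0$ induces exactly $\gamma$ on $\Sigma'$. The tensor $k$ is supported in a set $U_\eps$, the intersection of $\Omega'$ with a ball of radius $O(\eps)$ about $P$. It satisfies $|\bar\nabla^jk|=O(\eps^{2-j})$ for $j=0,1,2$. Consequently,
\begin{equation}\label{eq:f}
f:=R_{g_0}+n(n+1)=DR(k)+O(\eps^2),\qquad H_{g_0}=H'+DH(k)+O(\eps^3).
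\end{equation}
Here $f=O(1)$ and $DH(k)=O(\eps)$. These functions and the error terms vanish outside $U_\eps$.

\textbf{Step 3. Restoring the scalar curvature bound.}
Put $c_n=4n/(n-1)$. We claim that, for small $\eps$, the linear problem
\begin{equation}\label{eq:v}
c_n\bigl(\Delta_{g_0}v-(n+1)v\bigr)-fv=f\quad\text{in }\Omega',\qquad v=0\quad\text{on }\Sigma',
\end{equation}
has a smooth solution with $\|v\|_{C^1}=o(1)$.

To see this, let $\Phi:\Omega\to\Omega'$ be given in Fermi coordinates by $(z,s)\mapsto(z,s+\chi_0(s)\xi(z))$, where $\chi_0$ is a fixed cutoff function equal to $1$ near $0$. These diffeomorphisms are bounded in $C^2$ and tend to the identity in $C^1$. They equal the identity outside sets whose volume tends to zero. Fix $\ell>n+1$. Then $\Phi^*g_0\to\bar g$ in $C^0\cap W^{1,\ell}$, and $f\circ\Phi\to0$ in $L^\ell$. Since $W^{2,\ell}\subset C^1$, the pullback of the operator in \eqref{eq:v} converges in operator norm to
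\[
c_n\bigl(\bar\Delta-(n+1)\bigr):W^{2,\ell}(\Omega)\cap W_0^{1,\ell}(\Omega)\to L^\ell(\Omega).
\]
The limit is an isomorphism \cite[Thm.~9.15]{GT}. Hence \eqref{eq:v} has a solution with $\|v\|_{C^1}\leq C\|f\|_{L^\ell}=o(1)$. It is smooth by elliptic regularity.

Define $g_\eps=(1+v)^{4/(n-1)}g_0$, and let $q=(n+3)/(n-1)$. By \eqref{eq:v} and Bernoulli's inequality,
\[
R_{g_\eps}=\frac{-c_n\Delta_{g_0}v+R_{g_0}(1+v)}{(1+v)^q}
=-n(n+1)\frac{1+qv}{(1+v)^q}\geq-n(n+1).
\]
The boundary metric is still $\gamma$. As $\|g_\eps-\bar g\|_{C^1(\Omega')}\to0$, the boundary is strictly convex. Thus $(\Omega',g_\eps)$ is a fill-in of $\Sigma$.

\textbf{Step 4. The change of mean curvature.}
Fix an observer $\Or$. We have $H_{g_\eps}=H_{g_0}+\frac12c_n\partial_{\nu_0}v$, where $\nu_0$ is the outward unit normal for $g_0$. Green's identity for $g_0$ and \eqref{eq:v} give
\[
2\int_\Sigma V'(H_{g_\eps}-H_{g_0})\,d\mu
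=\int_{\Omega'}\Bigl[Vf(1+v)-c_nv\bigl(\Delta_{g_0}V-(n+1)V\bigr)\Bigr]d\mathrm{vol}_{g_0}.
\]
The functions $f$ and $\Delta_{g_0}V-(n+1)V$ are bounded and supported in $U_\eps$, which has volume $O(\eps^{n+1})$. Moreover, $v=o(\eps)$ on $U_\eps$, because $v$ vanishes on $\Sigma'$ and $\|v\|_{C^1}=o(1)$. By \eqref{eq:f}, the right-hand side is therefore
\[
\int_{\Omega'}V\,DR(k)\,d\mathrm{vol}+o(\eps^{n+2}).
\]
Combining this with the second formula in \eqref{eq:f} and with Lemma \ref{lem:lin} on $\Omega'$, we find
\[
2\int_\Sigma V'(H_{g_\eps}-H')\,d\mu
=\int_\Sigma\ip{V'\II'-u'\gamma',\gamma'-\gamma}_{\gamma'}\,d\mu'+o(\eps^{n+2}).
\]
On the left we may replace $V'$ by $V$. Indeed, $H_{g_\eps}-H'=o(1)$ uniformly, and $\int_\Sigma|V'-V|\,d\mu=O(\eps^{n+2})$. It follows that
\begin{equation}\label{eq:three}
\begin{aligned}
m_\Or(g_\eps)={}&\Bigl(\int_\Sigma VH\,d\mu-\int_\Sigma V'H'\,d\mu'\Bigr)
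+\int_\Sigma H'\,(V'd\mu'-Vd\mu)\\
&-\frac12\int_\Sigma\ip{V'\II'-u'\gamma',\gamma'-\gamma}_{\gamma'}\,d\mu'+o(\eps^{n+2}).
\end{aligned}
\end{equation}

\textbf{Step 5. The leading term.}
The first bracket in \eqref{eq:three} is a difference of mixed volumes. By Proposition \ref{prop:mixed}, it equals $-2\int_0^1\int F_tE_t\,d\mu_t\,dt$. From here on, $V$ and $u$ denote their values at $P$. By \eqref{eq:exp} and \eqref{eq:expV}, $\eps^{-n-2}m_\Or(g_\eps)$ converges to the integral over $\R^n$ of
\begin{align*}
&-2\zeta\int_0^1\bigl[V\sigma_2(A+tB)+u\tr(A+tB)\bigr]dt\\
&\qquad+\tr(A+B)\,(u\zeta+V\tr S)-\ip{V(A+B)-u\,\Id,S}.
\end{align*}
The coefficient of $u$ in this expression is
\[
-\zeta(2\tr A+\tr B)+\zeta\tr(A+B)+\tr S=\tfrac12|D\zeta|^2.
\]
By \eqref{eq:newton}, the coefficient of $V$ is
\[
-\zeta\bigl(\ip{T(A+B),A}+\tfrac23\sigma_2(B)\bigr)+\ip{T(A+B),S}
=\tfrac12T(A+B)(D\zeta,D\zeta)-\tfrac23\zeta\sigma_2(B).
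\]
The tensor $T(B)$ is divergence free, so
\[
2\int_{\R^n}\zeta\sigma_2(B)\,dz=-\int_{\R^n}\zeta\ip{T(B),D^2\zeta}\,dz
=\int_{\R^n}T(B)(D\zeta,D\zeta)\,dz.
\]
We conclude that $2\eps^{-n-2}m_\Or(g_\eps)\to J(\zeta)V+I(\zeta)u$. The metric $g_\eps$ does not depend on $\Or$, and the observers span $\R^{n+1,1}$. In view of \eqref{eq:Vu}, this proves \eqref{eq:limit}.
\end{proof}

We now choose the shape of the dent.

\begin{lem}\label{lem:shape}
Each of the numbers $4\sigma_2/(3H)$ and $H-\kappa_n$, evaluated at $P$, is a limit of ratios $J(\zeta)/I(\zeta)$ with $0\neq\zeta\in C_c^\infty(\R^n)$ and $A-D^2\zeta>0$.
\end{lem}

\begin{proof}
Let $\eta:[0,\infty)\to[0,1)$ be smooth and nonincreasing, with $\eta(0)>0$ and $\eta=0$ on $[1,\infty)$. Set
\[
\zeta(z)=-\int_{\rho(z)}^\infty\eta(s)\,ds,\qquad\rho(z)=\tfrac12\,Az\cdot z.
\]
Then $D\zeta=\eta Az$ and $D^2\zeta=\eta A+\eta'Az\otimes Az$, so $A-D^2\zeta>0$. Since $T(w\otimes w)(w,w)=0$ for every vector $w$, the term containing $\eta'$ does not contribute to $J$. Substitute $w=A^{1/2}z$. By rotational symmetry in $w$,
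\[
\frac{J(\zeta)}{I(\zeta)}
=\frac{\sum_i\kappa_i(H-\kappa_i)}{\sum_i\kappa_i}\cdot
\frac{\int\eta^2(1-\eta/3)|w|^2\,dw}{\int\eta^2|w|^2\,dw},
\qquad\eta=\eta(|w|^2/2).
\]
The first factor is $2\sigma_2/H$. The second tends to $2/3$ as $\eta$ tends to the indicator function of $[0,1)$. This gives the first number.

For the second, fix $0\neq\psi\in C_c^\infty(\R^n)$ and take $\zeta_j=j^{-3}\psi(z)\sin(jz_n)$. As $j\to\infty$, we have $D^2\zeta_j\to0$ uniformly and $j^4\int(\partial_n\zeta_j)^2\to\frac12\int\psi^2$, while $j^4\int(\partial_i\zeta_j)^2\to0$ for $i<n$. Hence $J(\zeta_j)/I(\zeta_j)\to T(A)_{nn}=H-\kappa_n$.
\end{proof}

\section{A foliation by Minkowski combinations}\label{sec:fol}

The next lemma moves the boundary past the observer without losing \eqref{eq:E}.

\begin{lem}\label{lem:fol}
Assume that $E\geq0$ on $\Sigma$. There is a smooth family $\Sigma_t=\partial\Omega_t$, $0\leq t\leq1$, of closed strictly convex hypersurfaces with positive normal speed such that $\Sigma_0=\Sigma$, $\Or\in\operatorname{int}\Omega_1$, and $E\geq0$ on every $\Sigma_t$.
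\end{lem}

\begin{proof}
Take $\Or=(0,1)$. Let $C_0$ be the central projection of $\Omega$, with $h$, $Q$ and $G$ as in Lemma \ref{lem:klein}. Choose $\delta>0$ so that
\[
2\delta\,\Id\leq Q,\qquad\max\{h,0\}+2\delta<1.
\]
By mollifying $s\mapsto\max\{2\delta,s+\delta\}$, we obtain a smooth convex function $\Theta$ with $\Theta(s)=2\delta$ for $s\leq0$ and $\Theta(s)=s+\delta$ for $s\geq2\delta$. It satisfies
\[
0\leq\Theta'\leq1,\qquad\Theta(s)-s\Theta'(s)\geq\delta,\qquad
\max\{2\delta,s+\delta\}\leq\Theta(s)\leq\max\{s,0\}+2\delta.
\]
For $h_1=\Theta(h)$, we have
\[
D^2h_1+h_1\Id=\Theta'Q+\Theta''Dh\otimes Dh+(\Theta-h\Theta')\Id>0.
\]
Thus $h_1$ is the support function of a smooth strictly convex body $C_1$ in the open unit ball. The interior of $C_1$ contains both $C_0$ and the origin. Let $\Omega_t$ be the domain whose central projection is
\[
C_t=(1-t)C_0+tC_1.
\]
Its boundary is smooth and strictly convex. The normal speed is positive, since the support function $h_t$ of $C_t$ satisfies $\partial_th_t=h_1-h>0$.

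By Lemma \ref{lem:klein}, $E\geq0$ wherever $h_t\geq0$. Suppose that $h_t(\theta)<0$. Then $h\leq h_t<0$ near $\theta$, and there $h_t=(1-t)h+2t\delta$. Hence
\[
|h_t|\leq|h|,\qquad Dh_t=(1-t)Dh,\qquad Q_t=(1-t)Q+2t\delta\,\Id\leq Q.
\]
In particular, $G_t\leq G$ and $Q_t^{-1}\geq Q^{-1}$. By the min--max principle, $\lambda_i(t)\geq\lambda_i(0)$ for all $i$. The monotonicity of $\sigma_2/\sigma_1$ now gives
\[
\frac{\sigma_2}{\sigma_1}(\lambda(t))+h_t\geq\frac{\sigma_2}{\sigma_1}(\lambda(0))+h\geq0.
\]
Another application of Lemma \ref{lem:klein} completes the proof.
\end{proof}

Parametrize this family by its normal trajectories. Then $\bar g=F^2dt^2+\gamma_t$ on $\Sigma\times[0,1]$, with $F>0$ and $\partial_t\gamma_t=2F\,\II$. The following lemma is the Shi--Tam monotonicity argument for this foliation; compare \cite{EMW12,LM19}.

\begin{lem}\label{lem:mono}
For every smooth positive function $\tilde H_0$ on $\Sigma$, there is a metric $\tilde g=N^2dt^2+\gamma_t$ on $\Sigma\times[0,1]$ with $R_{\tilde g}=-n(n+1)$ whose leaves have positive mean curvature $\tilde H_t$, equal to $\tilde H_0$ at $t=0$. Moreover,
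\begin{equation}\label{eq:mono}
\frac d{dt}\int_{\Sigma_t}V(H-\tilde H_t)\,d\mu=-\int_{\Sigma_t}\frac{(N-F)^2}NE\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
For any $N>0$, the leaves have second fundamental form $\tilde\II=(F/N)\II$, so $\tilde H_t=FH/N$. The variation formula for the mean curvature and the Gauss equation give
\[
\partial_t\tilde H_t=-\Delta N+\tfrac12N\bigl(R_{\gamma_t}-R_{\tilde g}-\tilde H_t^2-|\tilde\II|^2\bigr),
\]
where $\Delta=\Delta_{\gamma_t}$. Thus $R_{\tilde g}=-n(n+1)$ is equivalent to
\begin{equation}\label{eq:QS}
\partial_t\Bigl(\frac{FH}N\Bigr)=-\Delta N+(n+\sigma_2)N-\frac{F^2}N(H^2-\sigma_2),
\end{equation}
that is, to
\[
FH\,\partial_tN=N^2\Delta N+\bigl[\partial_t(FH)+F^2(H^2-\sigma_2)\bigr]N-(n+\sigma_2)N^3.
\]
We solve this parabolic equation with $N=FH/\tilde H_0$ at $t=0$. The cubic term is negative, so the maximum principle gives $N\leq Ce^{Ct}$. Applied once more, it gives $N\geq C^{-1}e^{-Ct}$ with a larger $C$. The equation therefore stays uniformly parabolic. By the Krylov--Safonov and Schauder estimates, the solution exists and is smooth on all of $[0,1]$.

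We have $\partial_tV=Fu$ and $\partial_t\,d\mu=FH\,d\mu$. By \eqref{eq:static}, $\int V\Delta N\,d\mu=\int N(nV-uH)\,d\mu$. Hence \eqref{eq:QS} yields
\[
\frac d{dt}\int_{\Sigma_t}V\tilde H_t\,d\mu=\int_{\Sigma_t}\Bigl(N+\frac{F^2}N\Bigr)(V\sigma_2+uH)\,d\mu.
\]
Subtracting this from \eqref{eq:var} gives \eqref{eq:mono}.
\end{proof}

\section{Proof of Theorems \ref{thm:fail} and \ref{thm:hold}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:fail}}

Let $P$ be a point at which \eqref{eq:bad} holds. By Lemma \ref{lem:shape}, we can choose $\zeta$ in Proposition \ref{prop:dent} with $0<J(\zeta)<I(\zeta)$. The vectors $X(P)$ and $\nu(P)$ are orthogonal, with $\ip{X,X}=-1$ and $\ip{\nu,\nu}=1$. The right-hand side of \eqref{eq:limit} therefore has Lorentzian square
\[
I(\zeta)^2-J(\zeta)^2>0.
\]
So $\mass(g_\eps)$ is spacelike for all small $\eps$. \qed

\begin{proof}[Proof of Corollary \ref{cor:three}]
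For $n=2$, we have $\sigma_2=K+1$ and $H\geq2\sqrt{\sigma_2}$. At a point where $K<5/4$, this gives $\sigma_2/H\leq\frac12\sqrt{K+1}<\frac34$, which proves (i). By the Gauss--Bonnet theorem, $\min K\leq4\pi/|\Sigma|$, so (ii) follows from (i). A sphere of radius $\frac12\log5$ has area $16\pi/5$, so (iii) follows from (ii). Case (iv) is the second alternative in \eqref{eq:bad}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hold}}

Let $(M,g)$ be a fill-in of $\Sigma$, and let $0<\delta<1$. Take the foliation of Lemma \ref{lem:fol} and the metric $\tilde g$ of Lemma \ref{lem:mono} with $\tilde H_0=(1-\delta)H_g$. The manifold $M\cup(\Sigma\times[0,1])$ is diffeomorphic to $M$, hence spin. By Lemma \ref{lem:glue}, $\Sigma_1$ has fill-ins whose boundary mean curvatures converge uniformly to $\tilde H_1$. Since $\Or\in\operatorname{int}\Omega_1$, inequality \eqref{eq:inside} applies to each of them. Using \eqref{eq:mono} and $E\geq0$, we obtain
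\[
\int_\Sigma V\bigl(H-(1-\delta)H_g\bigr)d\mu\geq\int_{\Sigma_1}V(H-\tilde H_1)\,d\mu\geq0.
\]
Letting $\delta\to0$ gives $m_\Or(g)\geq0$.

Finally, $|u|<V$ for every observer. If $\sigma_2\geq H$, then $E\geq(V+u)H>0$ for all $\Or$. Hence $m_\Or(g)\geq0$ for all $\Or$, which means that $\mass(g)$ is future-directed and non-spacelike. \qed

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix $0<\beta<1$, and put $b=\beta a^2/(n-1)$ for small $a>0$. Let $\Sigma$ be the hypersurface whose central projection is the centered ellipsoid with $n-1$ semi-axes $a$ and two semi-axes $b$. The Euclidean second fundamental form of the ellipsoid is the restriction to its tangent space of
\[
h\operatorname{diag}(a^{-2},\dots,a^{-2},b^{-2},b^{-2}),\qquad h\geq b.
\]
Every tangent space contains a nonzero vector in the plane of the two short axes. So the ordered Euclidean principal curvatures are everywhere at least
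\[
\Bigl(\frac\beta{n-1},\dots,\frac\beta{n-1},\frac1b\Bigr),
\]
with equality at an endpoint $P$ of a short axis. By Lemma \ref{lem:klein}, the hyperbolic principal curvatures differ from the Euclidean ones by factors $1+O(a^2)$. As $a\to0$, it follows that
\[
\min_\Sigma\frac{\sigma_2}H\to\beta,\qquad(H-\kappa_n)(P)\to\beta.
\]
Choosing $\beta>c$ and applying Theorem \ref{thm:fail} proves (i).

For (ii), fix $\alpha\geq1$ and choose $\beta<1/\alpha$. As $a\to0$, the vector $(H-\kappa_n)X+\nu$ at $P$ tends to $(e,\beta)$, where $e$ is a unit vector along the short axis. By Proposition \ref{prop:dent} and Lemma \ref{lem:shape}, we can choose $a$ and a fill-in so that a positive multiple of \eqref{eq:alpha} is as close as we wish to $(e,\alpha\beta)$. This vector is spacelike.
\end{proof}

\end{document}
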